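\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Quota Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\In}{\mathbf{in}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\let\df\textit

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
A quota cover of a directed multigraph $G$ is an out-covering of $G$ whose fibers have prescribed sizes. When $G$ is the minimal automaton of a regular language, the connected quota covers are the connected deterministic automata which recognize that language and have prescribed Myhill-Nerode class sizes. White determined when they exist, and left open the problem of generating them uniformly and efficiently.

We solve this problem for every graph and every choice of quotas. Our sampler is exactly uniform, and its expected number of arithmetic operations is at most quadratic in the size of its output. We also give a fully polynomial randomized approximation scheme for the number of connected covers. In contrast, exact counting is \#P-hard, and even approximate sampling is NP-hard if only the total number of states is prescribed.

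The main tool is an extension of the BEST theorem from Euler circuits to general reachability, which we prove by an explicit bijection. It replaces connectivity by a condition whose minimal violations never overlap, so that Wilson's popping method applies. The classical BEST theorem and White's formula for the number of quota forests follow as special cases.
\end{abstract}

\maketitle

\section{Motivation and definitions}

Suppose we are given the minimal deterministic finite automaton (DFA) of a regular language $\cL$, and want to replace it by a large random DFA for the same language. The new automaton should be \df{connected}, meaning that each of its states is reachable from the initial state. Prompted by an application to private information retrieval, White \cite{white} studied this problem when a \df{quota} is fixed in advance for the size of each Myhill-Nerode class. He characterized the feasible quotas by means of quota trees, which are the possible search trees of the new automaton, and he showed how to count and sample these trees.

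A random quota tree can be completed at random to a connected DFA, but this favors automata with many spanning trees. White pointed out the bias and left efficient uniform generation open \cite[\S6]{white}. When the minimal DFA has one state, this is the classical problem of generating accessible automata. Korshunov \cite{korshunov} found their asymptotic number, and efficient rejection samplers are known \cite{bn,cn}. When there are $n$ classes, the acceptance probability of a rejection sampler can be exponentially small in $n$, and a recursion over all smaller quotas has exponentially many terms.

The nearest well-studied problem is network reliability, in which edges fail independently and every vertex must remain reachable from a root. Gorodezky and Pak \cite{gp} extended Wilson's algorithm \cite{wilson} to that setting, and Guo and Jerrum \cite{gj} proved that the extension is efficient on bidirected graphs. Common bases of two matroids can now be counted approximately \cite{openai,cl}, and Chen and Liu deduce an approximation scheme for the reliability of any directed graph \cite[Cor.~C.12]{cl}.

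The edges of an automaton are not independent, because each transition must have exactly one target. This is a serious constraint: if each transition had its own list of permitted targets, deciding whether connectivity is possible would include the Hamiltonian path problem. We will overcome it by using the symmetry among the states of a class.

In section \ref{sec:covers} we define quota covers and state the main results. Section \ref{sec:ranking} proves the ``ranking theorem,'' the extension of the BEST theorem on which our algorithms rest. Section \ref{sec:popping} adapts Wilson's algorithm to rankings. We use it to generate connected covers in section \ref{sec:generation}, and to count them in section \ref{sec:counting}. Section \ref{sec:hardness} proves the hardness results, and section \ref{sec:further} lists some open problems.

\section{Quota covers}
\label{sec:covers}

We follow the notation of \cite{white}. Let $G$ be a directed multigraph, loops allowed, with a vertex set $V$ of size $n$ and with $m_{vw}$ edges from $v$ to $w$. Each vertex has a \df{quota} $q(w)\ge1$ and a number $s(w)\ge0$ of starts. Put $\In(w)=\sum_v q(v)m_{vw}$.

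Over each vertex $w$ we place a \df{fiber} $X_w$ of $q(w)$ \df{states}, and we let $X$ be the disjoint union of the fibers. The set $A_w$ of \df{arrows into $w$} consists of
\begin{itemize}
\item one arrow $(x,e)$, with \df{source} $x$, for each edge $e$ from a vertex $v$ to $w$ and each $x\in X_v$;
\item $s(w)$ distinguishable \df{start arrows}, whose source is a symbol $*\notin X$.
\end{itemize}
We write
$$N_w=|A_w|=s(w)+\In(w),\qquad Q=\sum_w q(w),\qquad L=\sum_w N_w.$$

A \df{quota cover} is a family of maps $f_w:A_w\to X_w$, giving each arrow a target. It is \df{connected} if every state can be reached from $*$ by following arrows. We call $(G,q,s)$ \df{achievable} if every vertex of $G$ is reachable from one with $s>0$, and $N_w\ge q(w)$ for all $w$. By White's ``enough arrows'' theorem, these are exactly the conditions for a connected cover to exist. They imply $n\le Q\le L$.

Two covers are \df{isomorphic} if they differ by permutations of the fibers. Let $c(G,q,s)$ be the number of isomorphism classes of connected covers. An automorphism fixes the targets of the start arrows, and hence every reachable state. So each isomorphism class contains exactly $\prod_w q(w)!$ connected covers. In a connected cover every $f_w$ is onto, and therefore
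\begin{equation}
\label{eq:count}
c(G,q,s)=Z\prod_w\stir{N_w}{q(w)}.
\end{equation}
Here the braces denote Stirling numbers of the second kind, and $Z$ is the probability that independent uniform surjections $f_w$ form a connected cover.

Now let $G$ be the graph of the minimal DFA of $\cL$ over an alphabet $\Sigma$, with one start at the initial state. By the Myhill-Nerode theorem, the connected covers up to isomorphism are exactly the connected DFAs recognizing $\cL$ with class sizes $q$, up to isomorphism. In this case $L=|\Sigma|Q+1$.

Running times are measured in arithmetic operations on integers of $O(L\log 2L)$ bits, and drawing a uniform integer from a given range counts as one operation. Note that $L$ is the number of arrows in a single cover.

\begin{theorem}[uniform generation]
\label{thm:sample}
There is a randomized algorithm which, given any achievable $(G,q,s)$, outputs an exactly uniform connected cover using an expected $O(QL)$ operations. In particular, given the minimal DFA of $\cL$, a uniform connected DFA recognizing $\cL$ with prescribed Myhill-Nerode class sizes can be generated in an expected $O(|\Sigma|Q^2)$ operations.
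\end{theorem}

\begin{theorem}[approximate counting]
\label{thm:count}
There is a randomized algorithm which, given an achievable $(G,q,s)$ and $0<\varepsilon\le1$, computes $c(G,q,s)$ to within a factor $1\pm\varepsilon$ with probability at least $3/4$. It uses an expected $O(nQL/\varepsilon^2)$ operations.
\end{theorem}

The implied constants are absolute. The next result shows that approximation is needed in Theorem \ref{thm:count}, and that prescribing the class sizes is needed in Theorem \ref{thm:sample}. All integers in the input are written in unary.

\begin{theorem}[hardness]
\label{thm:hard}\
\begin{enumerate}
\item Computing $c(G,q,s)$ exactly is \#P-hard, even when every quota is $2$.
\item Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm can take a minimal DFA and an integer $Q$, and sample the connected $Q$-state DFAs for the same language, up to isomorphism, within total variation distance $1/4$ of uniform. Here the alphabet is part of the input.
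\end{enumerate}
\end{theorem}

\section{The ranking theorem}
\label{sec:ranking}

The BEST theorem \cite{best} counts the ways to pair the incoming and outgoing edges at each vertex of an Eulerian digraph so that a single circuit results. Its proof trades the pairing at each vertex for an ordering of the edges there. We will make the same trade for general reachability.

Let $X$ be any finite set of states, partitioned into \df{classes}. Suppose each class $W$ is given $|W|$ \df{blocks}, which are nonempty subsets of $X\cup\{*\}$. Blocks are regarded as distinguishable even when they are equal as sets. In this section and the next, $L$ is any upper bound on their total size. For a cover with all $f_w$ onto, the classes are the fibers, and each state contributes the block consisting of the sources of the arrows that hit it.

An \df{assignment} distributes the blocks of each class bijectively among the states of that class. It defines a digraph with an edge $z\to x$ whenever $z$ lies in the block given to $x$. The assignment is \df{connected} if every state is reachable from $*$ in this digraph.

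A \df{ranking} instead lists the blocks of each class $W$ in some order $B_{W,1},\dots,B_{W,|W|}$. Given a ranking, we say that a set $T\subseteq X\cup\{*\}$ is \df{closed at $W$} if
\begin{equation}
\label{eq:closed}
B_{W,i}\subseteq T\qquad\text{for all } i\le|T\cap W|.
\end{equation}
Thus a set which contains $y$ states of $W$, no matter which ones, must contain the first $y$ blocks of $W$. A \df{trap} is a nonempty subset of $X$ which is closed at every class. Two consequences of \eqref{eq:closed} will be used repeatedly:
\begin{itemize}
\item[(T1)] An intersection of sets closed at $W$ is closed at $W$.
\item[(T2)] If two sets are closed at $W$ and both meet $W$, then they intersect, since both contain $B_{W,1}$.
\end{itemize}

When every class is a singleton, rankings and assignments are the same thing. A trap is then a nonempty set of states which no edge enters, so trap-free means connected. For larger classes the two conditions are quite different, but they have the same number of solutions.

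\begin{theorem}[ranking theorem]
\label{thm:ranking}
For any classes and blocks, the number of connected assignments equals the number of trap-free rankings. There is a bijection from the latter to the former which can be computed in time $O(|X|L)$.
\end{theorem}

We look at three special cases before giving the proof.

\subsubsection*{Example: Euler circuits}
Suppose every block has one element. Draw a pointer from each class to the class containing its first block, or to $*$ if that block is $\{*\}$. If the pointers contain a cycle, the first blocks along it form a trap. Conversely, a trap which meets a class also meets the class it points to. So a ranking is trap-free exactly when the pointers form a tree rooted at $*$.

Given a connected Eulerian digraph, let the states be its edges, and let the class of a vertex consist of its outgoing edges. Give that class a block $\{e\}$ for each incoming edge $e$, except that for one fixed edge, entering a vertex $r$, we use $\{*\}$ instead. The connected assignments are the Euler circuits. The number of trap-free rankings is $t_r\prod_v(\deg v-1)!$, where $\deg v$ is the outdegree and $t_r$ counts spanning trees directed away from $r$. This is the BEST theorem.

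\subsubsection*{Example: quota forests}
Assume $s(w)\le q(w)\le N_w$ and $\In(w)>0$ for all $w$. In each $A_w$, select all the start arrows and $q(w)-s(w)$ other arrows, and let the source of each selected arrow be a block. The connected assignments, over all selections, are the quota forests with start portfolio exactly $s$, each labeled in $\prod_w q(w)!$ ways.

Choose the selection and the ranking uniformly. The pointers are then independent, and $w$ points to $v$ with probability
$$P_{vw}=\frac{q(v)}{q(w)}\cdot\frac{m_{vw}\,(q(w)-s(w))}{\In(w)}.$$
By the matrix-tree theorem they form a tree with probability $\det(I-P)$. Conjugating by a diagonal matrix, we find that the number of quota forests is
$$\det\left(\delta_{vw}-\frac{m_{vw}(q(w)-s(w))}{\In(w)}\right)\prod_w\binom{\In(w)}{q(w)-s(w)}.$$
White obtained this formula by Lagrange inversion. He asked for a bijective proof, and for a version of Wilson's algorithm for quota trees \cite[\S10]{white}. For the latter, one can sample the pointers by Wilson's algorithm, complete the ranking uniformly, and apply Theorem \ref{thm:ranking}. Other combinatorial proofs of closely related formulas for multitype trees appear in \cite{bm,chl}.

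\subsubsection*{Example: three states and two letters}
Let $G$ be one vertex with two loops, and take $q=3$ and $s=1$. There are $1806$ ordered partitions of the seven arrows into three parts. There is a one-state trap when all arrows of the first part have the same state as source, which happens in $3(2\cdot62+30)=462$ ways. There is a two-state trap, but none smaller, in $3(4\cdot3+4)=48$ ways. This leaves $1296=3!\cdot216$, and $216$ is the known number of accessible transition structures with three states and two letters.

\subsubsection*{Proof of Theorem \ref{thm:ranking}}
We split states off their classes one at a time, in a fixed order, until every class is a singleton. This takes fewer than $|X|$ applications of the following lemma.

\begin{lemma}[splitting off a state]
\label{lem:split}
Let $W$ be a class with $k\ge2$ states, let $x\in W$, and fix rankings of all other classes. The following two sets are related by a bijection which can be computed in time $O(L)$:
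\begin{enumerate}
\item the trap-free orderings $(b_1,\dots,b_k)$ of the blocks of $W$;
\item the trap-free arrangements $(a;c_1,\dots,c_{k-1})$ of the same blocks, in which $W$ is replaced by a class $\{x\}$ with block $a$ and a class $W\setminus\{x\}$ with ranking $(c_1,\dots,c_{k-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
If some trap is disjoint from $W$, both sets are empty. So assume there is no such trap. For a nonempty set $I$ of blocks of $W$, let $\cl(I)$ be the smallest set which contains these blocks and is closed at every class other than $W$. It exists by (T1). Define
$$D(I)=\begin{cases}\cl(I)\cap W&\text{if }*\notin\cl(I),\\ W\cup\{*\}&\text{if }*\in\cl(I).\end{cases}$$
Then $D$ is monotone. Also $D(I)\ne\emptyset$, since otherwise $\cl(I)$ would be a trap disjoint from $W$. Call a block $a$ a \df{loop} if $D(\{a\})=\{x\}$.

\medskip\noindent\emph{Step 1: orderings.}
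Put $I_y=\{b_1,\dots,b_y\}$. An ordering is trap-free if and only if
\begin{equation}
\label{eq:order}
|D(I_y)|>y\qquad\text{for }1\le y\le k.
\end{equation}
Indeed, if $|D(I_y)|\le y$ then $\cl(I_y)$ is a trap. Conversely, a trap with exactly $y$ states in $W$ contains $\cl(I_y)$, so that $|D(I_y)|\le y$.

\medskip\noindent\emph{Step 2: arrangements.}
Put $J_y=\{c_1,\dots,c_y\}$. We claim that an arrangement is trap-free if and only if $a$ is not a loop and, for $1\le y\le k-1$,
\begin{equation}
\label{eq:arr}
\begin{cases}|D(J_y)|>y&\text{if }x\notin D(J_y),\\ |D(J_y\cup\{a\})|>y+1&\text{if }x\in D(J_y).\end{cases}
\end{equation}
If one of these three requirements fails, then $\cl(\{a\})$, $\cl(J_y)$ or $\cl(J_y\cup\{a\})$ respectively is a trap.

Conversely, let $T$ be a trap with exactly $y$ states in $W\setminus\{x\}$. If $y=0$ then $T\cap W=\{x\}$ and $T\supseteq\cl(\{a\})$, so $a$ is a loop. If $y\ge1$ then $T\supseteq\cl(J_y)$. When $x\notin D(J_y)$, this gives $|D(J_y)|\le y$. When $x\in D(J_y)$, we have $x\in T$, so $T\supseteq\cl(J_y\cup\{a\})$ and $|D(J_y\cup\{a\})|\le y+1$. This proves the claim.

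\medskip\noindent\emph{Step 3: insertion.}
Given an arrangement, let $t$ be the least index with $x\in D(J_t)$, or $t=k-1$ if there is none. Form an ordering by inserting $a$ immediately after $c_t$. Then
$$I_y=J_y\quad(y\le t),\qquad I_{y+1}=J_y\cup\{a\}\quad(y\ge t).$$
In particular $t$ can be recovered from the ordering, so insertion is a bijection from all arrangements to all orderings.

If $x\notin D(J_{k-1})$, then $|D(J_{k-1})|\le k-1$, and both \eqref{eq:order} and \eqref{eq:arr} fail. Otherwise \eqref{eq:arr} says exactly that \eqref{eq:order} holds for all $y\ne t$. If $t\ge2$, the remaining inequality follows from the one before it, because $x$ belongs to $D(I_t)$ but not to $D(I_{t-1})$. If $t=1$, it says that $c_1$ is not a loop. Since $c_1$ is never a loop when $t\ge2$, we have shown:
\begin{itemize}
\item the ordering is trap-free iff \eqref{eq:arr} holds and $c_1$ is not a loop;
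\item the arrangement is trap-free iff \eqref{eq:arr} holds and $a$ is not a loop.
\end{itemize}

\medskip\noindent\emph{Step 4: exchange.}
We claim that if $a$ or $c_1$ is a loop, then \eqref{eq:arr} is equivalent to
\begin{equation}
\label{eq:sym}
|D(J_y\cup\{a\})|>y+1\qquad\text{for }1\le y\le k-1.
\end{equation}
This is clear if $c_1$ is a loop, since then $x\in D(J_y)$ for all $y$.

Suppose $a$ is a loop and $x\notin D(J_y)$. Neither $\cl(J_y)$ nor $\cl(\{a\})$ contains $*$, and their intersection misses $W$. By (T1) and our assumption on traps, the intersection is empty. By (T2), no class other than $W$ meets both sets. Their union is therefore closed at all those classes, and so
$$D(J_y\cup\{a\})=D(J_y)\cup\{x\}.$$
The claim follows.

Condition \eqref{eq:sym} is symmetric in $a$ and $c_1$. So among the arrangements satisfying \eqref{eq:arr}, exchanging $a$ and $c_1$ matches those in which only $a$ is a loop with those in which only $c_1$ is a loop. The required bijection is now:
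\begin{quote}
Given a trap-free ordering, find the least $t$ with $x\in D(I_t)$. Remove $b_{t+1}$ from the list and call it $a$. If $a$ is a loop, exchange it with the first block of the list.
\end{quote}
The increasing sets $\cl(I_1)\subseteq\cl(I_2)\subseteq\cdots$ can be built in a single search, which keeps a counter for each class and scans each block at most once. One more search gives $\cl(\{a\})$. The total time is $O(L)$.
\end{proof}

\section{Trap popping}
\label{sec:popping}

In a cover, many different strong components with no incoming edges can pass through the same fiber. The advantage of rankings is that the corresponding overlap is impossible. By (T1) and (T2),
\begin{equation}
\label{eq:extremal}
\text{two minimal traps which meet a common class are equal.}
\end{equation}
Moreover, whether a set is a minimal trap depends only on the lists of the classes it meets.

These are the properties of cycles which underlie Wilson's algorithm \cite{wilson}. They also underlie cluster popping \cite{gp}, and in the terminology of Guo, Jerrum and Liu \cite{gjl} they make the problem an extremal instance of partial rejection sampling. Theorem \ref{thm:pop} below belongs to that theory; we include a proof of the form we need.

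Index the classes by $V$. Give each class $w$ an infinite stack of random lists of blocks, all independent, with a law $\pi_w$ that depends on the class. The top lists form the current ranking. To \df{pop} a minimal trap is to discard the top list of every class it meets.

For $S\subseteq V$, say that a trap \df{avoids} $S$ if it meets no class in $S$. Let $Z(S)$ be the probability that independent lists have no trap avoiding $S$. This event involves only the lists outside $S$, and we write $\mu_S$ for their law conditioned on it. Clearly $Z(S)$ increases with $S$, and $Z(V)=1$. We abbreviate $S\cup\{w\}$ to $S+w$.

\begin{theorem}[trap popping]
\label{thm:pop}
Suppose $Z(S)>0$. Pop minimal traps avoiding $S$, in any order, for as long as there are any. Almost surely the process ends, with a result that does not depend on the order. The final lists outside $S$ have law $\mu_S$. For each $w\notin S$, the number $K$ of lists discarded by $w$ is independent of the final lists, and
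$$\Pr[K\ge j]=\left(1-\frac{Z(S)}{Z(S+w)}\right)^j.$$
\end{theorem}

\begin{proof}
Fix the stacks, and suppose some sequence of pops ends the process. Let $T$ be a minimal trap avoiding $S$ which is present at the beginning. Some trap in the sequence must share a class with $T$, and by \eqref{eq:extremal} the first such trap is $T$ itself. The earlier pops involve other classes, so $T$ can be moved to the front. By induction on the length of the sequence, every order of popping ends, and discards the same lists.

For the remaining claims we use downward induction on $S$, the case $S=V$ being trivial. Choose $w\notin S$ and work in rounds. Each round begins by popping until no trap avoids $S+w$. In the first round, the induction hypothesis shows that this leaves lists with law $\mu_{S+w}\times\pi_w$. With probability $Z(S)/Z(S+w)$ no trap avoids $S$; we then stop, and the conditional law of the lists is $\mu_S$.

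Otherwise every minimal trap avoiding $S$ meets $w$, so by \eqref{eq:extremal} there is exactly one. Let $C$ be the set of classes it meets, and condition on this trap and on the lists in $C$. Again by \eqref{eq:extremal}, no trap avoids $S+w$ if and only if none avoids $S\cup C$. Hence the other lists have conditional law $\mu_{S\cup C}$. We end the round by popping the trap, which puts fresh lists on $C$.

By induction, the stacks outside $S$ now have the same law as if we had begun with fresh stacks and popped until no trap avoided $S\cup C$. All such pops avoid $S+w$. Since order is irrelevant, the next round again produces the law $\mu_{S+w}\times\pi_w$. Thus, given that the previous rounds failed, each round succeeds with probability $Z(S)/Z(S+w)$ and on success yields $\mu_S$. The number of failed rounds is $K$.
\end{proof}

\subsubsection*{Finding a minimal trap}
For cluster popping, Guo and He \cite{gh} locate the sets to be popped by a strong-components search. Traps are not strong components, but the path-based search of \cite{gabow} can be adapted to find them.

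\begin{lemma}[trap search]
\label{lem:search}
Given a ranking and $S\subseteq V$, one can find a minimal trap avoiding $S$, or certify that there is none, in time $O(L)$.
\end{lemma}

\begin{proof}
In this proof ``trap'' means ``trap avoiding $S$.'' We maintain a set of \df{safe} classes, initially $S$, which no trap meets. We also maintain a sequence $C_1,\dots,C_r$ of disjoint \df{groups} of classes, initially empty. Each group has a list of \df{pending} elements of $X\cup\{*\}$, and some of the states in its classes are \df{marked}.

To \df{start} a class $u$ is to append the group $\{u\}$, with pending list $B_{u,1}$. Whenever $r=0$, we start any class which is not safe; if all are safe, there is no trap. If $r>0$ and the pending list of $C_r$ is empty, we return the marked states of $C_r$. Otherwise we examine a pending element $z$ of $C_r$:
\begin{enumerate}
\item If $z=*$ or $z$ lies in a safe class, declare every class of every group safe, and set $r=0$.
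\item If $z$ lies in a class $u$ which is neither safe nor in a group, start $u$, leaving $z$ pending where it is.
\item If $z$ lies in a class $u\in C_i$, remove $z$ from the list and merge $C_i,\dots,C_r$, concatenating their lists. If $z$ is unmarked, mark it. If this creates the $y$th mark in $u$ and $y\ge2$, add $B_{u,y}$ to the pending list.
\end{enumerate}

The following statements hold throughout, for every $i$:
\begin{itemize}
\item[(a)] If $u\in C_i$ has $y$ marks, every element of its first $\max(1,y)$ blocks is marked or pending in $C_i$.
\item[(b)] A trap which meets a class of $C_i$ meets every class of $C_i,\dots,C_r$, and contains all their marked and pending elements.
\end{itemize}
Statement (a) is immediate from the rules. For (b), a trap which meets any group contains $z$. In case 1 this is impossible, so the classes declared safe are indeed safe. In case 2 the trap meets $u$, and any trap which meets $u$ contains $B_{u,1}$. In case 3 the trap meets $C_i$, so the old statement (b) covers the whole merged group; since the trap contains the $y$ marked states of $u$, it also contains $B_{u,y}$.

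By (a), the set returned is a trap, and by (b) it is minimal. Each class is started at most once, and each block enters a list at most once. The groups are intervals of a stack of classes, and there are at most $|V|$ mergers of adjacent groups. The total time is therefore $O(L)$.
\end{proof}

\section{Uniformly generating connected covers}
\label{sec:generation}

Let $(G,q,s)$ be achievable. Number the states of each fiber, so that a surjection $A_w\to X_w$ is an ordered partition of $A_w$ into $q(w)$ parts. Let $\pi_w$ be the uniform law on these ordered partitions. The block of a part is the set of sources of its arrows; when we move a block, its arrows move with it.

Given the unordered partitions, all rankings are equally likely, as are all assignments. So Theorem \ref{thm:ranking} shows that $Z(\emptyset)$ is the probability $Z$ in \eqref{eq:count}.

Cycle popping and cluster popping can both take exponential time on directed graphs. This does not happen here, because every path in $G$ lifts to every cover.

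\begin{theorem}[cost of one class]
\label{thm:ratio}
For all $S\subset V$ and $w\notin S$,
$$Z(S+w)\le q(w)\,Z(S).$$
In particular $Z\ge\prod_w q(w)^{-1}$.
\end{theorem}

\begin{proof}
Delete the classes in $S$, and replace their states by $*$ wherever they occur in a block. The traps of the new system are the traps avoiding $S$ in the old one. By Lemma \ref{lem:split}, we may split every remaining class except $w$ into singletons without changing the probability $Z(S)$ that there is no trap. The same lemma, applied with $S+w$ deleted, shows that after this splitting the probability that no trap is disjoint from $X_w$ is still $Z(S+w)$.

So consider independent uniform surjections $f_v$ for $v\ne w$, read as assignments, together with an independent ranking of $w$. Condition on any values of the $f_v$ for which no trap avoids $S+w$. Choose a path in $G$, possibly of length zero, which begins at a vertex with $s>0$ and visits $w$ only at its end. Begin with a start arrow into its first vertex, and lift the path using the $f_v$. The lift ends with an arrow $\alpha\in A_w$, which does not depend on the ranking of $w$.

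With probability $1/q(w)$, the arrow $\alpha$ lies in the first part of that ranking. In this case a trap which avoids $S$ and meets $X_w$ contains the source of $\alpha$. The other classes are singletons, so the trap then contains the sources of the preceding arrows of the lift, one after another. Eventually it contains $*$ or a state over $S$, which is impossible. Hence no trap avoids $S$.
\end{proof}

The bound is sharp up to a factor of $2$. If $G$ is a single loop and $s=1$, there are $q$ connected covers up to isomorphism, and \eqref{eq:count} gives $Z=2/(q+1)$.

\subsubsection*{Proof of Theorem \ref{thm:sample}}
The algorithm has three steps.
\begin{enumerate}
\item For each $w$, choose a uniform ordered partition of $A_w$ into $q(w)$ parts.
\item While there is a trap, find a minimal one, and choose new ordered partitions for the classes it meets.
\item Convert the ranking to an assignment by Theorem \ref{thm:ranking}. Send each arrow to the state which receives its part.
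\end{enumerate}
By Theorem \ref{thm:pop}, step 2 ends with a uniform trap-free family of ordered partitions. Step 3 maps these families bijectively to the connected covers, so the output is uniform. All isomorphism classes have the same size, so its isomorphism class is uniform too.

For the running time, we first tabulate $\stir ab$ for $a\le L$ and $b\le Q$, using $O(QL)$ operations. The recurrence $\stir ab=\stir{a-1}{b-1}+b\stir{a-1}b$ then gives a uniform partition of $A_w$ in $O(N_w)$ operations, by the standard recursive method \cite{nw}. We shuffle its parts to order them.

By Theorems \ref{thm:pop} and \ref{thm:ratio}, the expected number of lists discarded by $w$ is
$$\frac{Z(\{w\})}{Z(\emptyset)}-1\le q(w)-1.$$
Hence the expected number of pops is at most $Q-n$. By Lemma \ref{lem:search}, each costs $O(L)$ operations, as does the final search. Step 3 costs $O(QL)$.\qed

\subsubsection*{Remarks}
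The proof of Theorem \ref{thm:ratio} uses only two properties of $\pi_w$: it is invariant under reordering the nonempty parts, and every arrow lies in at least one part. The same algorithm therefore conditions any product of such laws on connectivity, with the same bound on the number of pops. For instance, we may prescribe the multiset of indegrees in each fiber. We may also let the parts overlap, so that each arrow has a nonempty set of targets; this generates connected nondeterministic systems on $X$ which are bisimilar to $G$.

\section{Counting connected covers}
\label{sec:counting}

By \eqref{eq:count}, it is enough to estimate $Z$. Although $Z$ can be exponentially small, a single run of trap popping yields an unbiased estimate of its logarithm. We use the classical estimator from inverse binomial sampling \cite{degroot}.

\subsubsection*{Proof of Theorem \ref{thm:count}}
Take $V=\{1,\dots,n\}$ and $S_i=\{1,\dots,i\}$. Run trap popping in stages $i=n,n-1,\dots,1$, where stage $i$ pops until no trap avoids $S_{i-1}$. Let $K_i$ be the number of lists discarded by class $i$ during stage $i$; it discards none in earlier stages. By Theorem \ref{thm:pop},
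$$\Pr[K_i\ge j]=u_i^j,\qquad\text{where } u_i=1-\frac{Z(S_{i-1})}{Z(S_i)}.$$

Each stage depends on the past only through the current lists, and the lists at the end of stage $i$ are independent of $K_i$. By induction, $K_n,\dots,K_i$ and the lists at the end of stage $i$ are mutually independent.

Let $H_k=\sum_{j=1}^k1/j$, with $H_0=0$. If $\Pr[K\ge j]=u^j$, then
\begin{align*}
\mathbf E\,H_K&=\sum_{j\ge1}\frac{u^j}j=-\log(1-u),\\
\mathbf E\,H_K^2&=\sum_{j\ge1}u^j\left(\frac1{j^2}+\frac{2H_{j-1}}j\right)=\sum_{j\ge1}\frac{u^j}{j^2}+\log^2(1-u).
\end{align*}
So $H_K$ has variance at most $\pi^2/6<2$. The product of the numbers $1-u_i$ telescopes to $Z$, and hence $Y=\sum_iH_{K_i}$ has mean $-\log Z$ and variance less than $2n$.

Let $\bar Y$ be the average of $\lceil32n/\varepsilon^2\rceil$ independent copies of $Y$. By Chebyshev's inequality, $|\bar Y+\log Z|\le\varepsilon/2$ with probability at least $3/4$. In that event
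$$e^{-\bar Y}\prod_w\stir{N_w}{q(w)}$$
is within a factor $1\pm\varepsilon$ of $c(G,q,s)$, with room to spare for rounding.

Dividing a run into stages does not change its pops, and adds one unsuccessful search per stage. Each run therefore takes an expected $O(QL)$ operations.\qed

\section{Hardness}
\label{sec:hardness}

Quota forests are counted by a determinant. We first show that no comparably efficient formula is likely for connected covers, and then show what goes wrong when the class sizes are left free.

\subsubsection*{Proof of Theorem \ref{thm:hard}(1)}
Let $\Gamma$ be a connected simple graph on $n$ vertices, and let $R$ be the probability that it stays connected when each edge is kept independently with probability $1/2$. Computing $R$ is \#P-hard \cite{pb}. Form $G$ by replacing each edge with two opposite directed edges. For an integer $t\ge n$, set $q(w)=2$ and $s(w)=t+1-\deg_\Gamma(w)\ge1$.

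Write $X_w=\{w^0,w^1\}$. Each isomorphism class of connected covers has exactly one member in which the first start arrow into every $w$ hits $w^0$. Make this normalization, and choose all other targets independently and uniformly. Every $w^0$ is reachable.

There are $t$ remaining arrows into $w$ whose source is $*$ or some $v^0$. At least one of them hits $w^1$ with probability $1-z$, where $z=2^{-t}$. Also, for each edge $v\to w$ of $G$, the edge $v^1\to w^1$ is present independently with probability $1/2$. Let $R_U$ be the probability that these last edges make every $w^1$ reachable from $\{u^1:u\in U\}$. Then
$$c(G,q,s)=2^{L-n}p(z),\qquad p(z)=\sum_{U\subseteq V}(1-z)^{|U|}z^{n-|U|}R_U.$$

The counts for $t=n,\dots,2n$ determine $p$ by interpolation. We have $R_\emptyset=0$. We also have $R_{\{u\}}=R$, by the standard observation \cite{ball} that a search from $u$ needs to examine only one direction of each edge. Hence $-p'(1)=nR$.\qed

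\subsubsection*{Proof of Theorem \ref{thm:hard}(2)}
Deciding whether an $r$-regular graph $\Gamma$ on $n$ vertices has a $k$-clique is NP-complete, since the independent set problem is NP-complete for cubic graphs \cite{gareyjohnson}. Define $G$ on the same vertices by
$$m_{vw}=\begin{cases}5n^3+n^2&\text{if $v\sim w$ in $\Gamma$},\\ 5n^3&\text{otherwise}.\end{cases}$$
All outdegrees are equal, so we can label the edges to obtain a DFA, and we can do this so that one letter permutes the states in a single cycle. With one accepting state and any initial state, this DFA is minimal. Set $Q=n+k$.

Every positive quota of total $Q$ is achievable. We have $b^{a-b}\le\stir ab\le b^a$ for $1\le b\le a$, so \eqref{eq:count} and Theorem \ref{thm:ratio} give
\begin{align*}
\log_2c(G,q,s)&=\sum_wN_w\log_2q(w)+O(n\log n)\\
&=5n^3Q\sum_w\log_2q(w)+n^2\sum_w\sum_{v\sim w}q(v)\log_2q(w)+O(n\log n).
\end{align*}
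Suppose first that $q$ equals $2$ on a $k$-set $U$ and $1$ elsewhere. The two main terms then add up to
$$5n^3Qk+n^2\bigl(rk+2e(U)\bigr),$$
where $e(U)$ is the number of edges of $\Gamma$ inside $U$. For any other quota, some $q(w)$ is at least $3$, and so $\sum_w\log_2q(w)\le k-2/5$. The main terms then add up to at most
$$5n^3Qk-2n^3Q+n^2Qk\le5n^3Qk-n^2.$$

There are at most $4^n$ quotas. It follows that all but a fraction $2^{-n^2+O(n\log n)}$ of the connected $Q$-state DFAs have class sizes of the first kind, with $e(U)$ as large as possible. The class sizes of a given DFA are computable in polynomial time. So for large $n$, an approximate sampler would find a $k$-clique with probability at least $2/3$ whenever one exists.\qed

\section{Further work}
\label{sec:further}

We close with some questions that our methods leave open.

\begin{enumerate}
\item Can connected covers be generated in time nearly linear in $L$? Our bijection performs a new search for each state. For Euler circuits, a good order of splitting avoids these searches.

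\item If arrows may be left without a target, at a cost depending on the edge, we obtain weighted connected immersions. These include quota trees as a limit, and root-to-all reliability when all quotas are $1$. Theorems \ref{thm:ranking} and \ref{thm:pop} still apply, but Theorem \ref{thm:ratio} fails. Is there an approximation scheme which extends both Theorem \ref{thm:count} and the root-to-all reliability result of \cite{cl}?

\item Does Theorem \ref{thm:hard}(2) hold over a two-letter alphabet?

\item Replacing the fibers by vector spaces over a finite field turns connected covers into quiver representations generated by given vectors. Is there a ranking theorem in that setting, with flags in place of orderings?
\end{enumerate}

\end{document}
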